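# The cohomology of spaces of split links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L\subset\mathbb R^3$ be a link with $m$ components and $n$ non-split pieces. We prove that the space of links isotopic to $L$ deforms into the subspace where some piece is small and far from the others. From this we determine the integral cohomology ring and the stable homotopy type of the space of parametrised links, in terms of the pieces. The cohomology is a free module over that of the pieces, spanned by products of Gauss linking classes, with Poincaré polynomial $\prod_{j=1}^{n-1}(1+mt+(m-j)t^2)$. We also compute the real cohomology of the space of unparametrised links, including the ring spaces of Brendle and Hatcher, and prove homological stability for adding copies of any non-split link.

## 1. Introduction

Write a link as $L=L_1\sqcup\dots\sqcup L_n\subset\mathbb R^3$, where the *pieces* $L_i$ are non-split links lying in disjoint balls. Let $m$ be the number of components, and put $[n]=\{1,\dots,n\}$. We consider three spaces.

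- $E(L)$ is the component of the inclusion in $\operatorname{Emb}(L,\mathbb R^3)$.
- $\mathcal E^+(L)=E(L)/\operatorname{Diff}_0(L)$ consists of unparametrised links with oriented, labelled components.
- $\mathcal E(L)=\mathcal E^+(L)/\Gamma$ is the space of submanifolds isotopic to $L$. Here $\Gamma$ is the finite group of relabellings and reorientations that can be realised by isotopies.

The problem, posed in this form by Boyd and Bregman [BB], is to describe these spaces in terms of the corresponding spaces for the pieces.

### Previous work

Spaces of knots were described by Hatcher and Budney [Bu], and their homology by Budney and Cohen [BC]. Havens and Koytcheff [HK] described spaces of non-split links, and also considered some split ones.

For the unlink, Brendle and Hatcher [BH] showed that $\mathcal E(L)$ is equivalent to a space of round circles. Kupers [Ku] proved homological stability for unlinks and asked for the stable homology. For a general split link, Boyd and Bregman [BB] computed $\pi_1\mathcal E(L)$. They left open the higher homotopy groups, the homology, and homological stability.

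Boyd, Bregman and Steinebrunner [BBS] recently expressed $B\operatorname{Diff}^+(M)$, for reducible $M$, as a homotopy colimit over a category of graphs. They obtain a spectral sequence for its cohomology, and evaluate it rationally for $(S^1\times S^2)^{\#2}$.

The cohomology of the motion *groups* of unlinks is known [JMM, Gr, Wi], but the spaces are not aspherical. To our knowledge the cohomology of the spaces has not been computed for general $n$, even for the unlink.

### The homotopy type

Call a piece $\ell_i$ of a link $\ell$ *isolated* if
$$\operatorname{dist}(\ell_i,\ell\smallsetminus\ell_i)>2\operatorname{diam}\ell_i .$$
Let $O_i$ be the open set of links whose $i$-th piece is isolated, and put $O_S=\bigcap_{i\in S}O_i$.

Choose points $*_i\in L_i$. Let $L/S$ be obtained from $L$ by replacing $L_i$ with $*_i$ for each $i\in S$. Then $E(L/S)$ is a bundle over the embedding space of the remaining pieces. Its fibre is the configuration space of $|S|$ points in their complement.

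**Theorem A.** *In each of $E(L)$, $\mathcal E^+(L)$ and $\mathcal E(L)$, the inclusion of the subspace of links having an isolated piece is a weak equivalence. Consequently*
$$E(L)\simeq\operatorname*{hocolim}_{\varnothing\ne S\subseteq[n]}O_S,\qquad\text{and}\qquad O_S\simeq E(L/S)\times\prod_{i\in S}E(L_i).$$

This is a recursion on the number of pieces, and it can be solved in cohomology.

### Integral cohomology

Put $C_i=H^*(L_i;\mathbb Z)$ and $C_I=\bigotimes_{i\in I}C_i$. Choose a homogeneous basis $\mathcal B_i$ of the ideal $\bar C_i=H^*(L_i,*_i)$. For $i\neq j$, introduce generators $\omega_{ij}=-\omega_{ji}$ of degree $2$, and $x_{i,c}$ of degree $2-|c|$ for $c\in\mathcal B_j$. Set
$$G_{ij}=\omega_{ij}+\sum_{c\in\mathcal B_j}x_{i,c}\otimes c-\sum_{c\in\mathcal B_i}x_{j,c}\otimes c. \tag{1}$$

Let $\mathcal A=\mathcal A(L)$ be the graded-commutative ring with these generators and the following relations.

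- **(R1)** The product of any two coefficients of the same $G_{ij}$ is zero.
- **(R2)** $G_{ij}G_{jk}+G_{jk}G_{ki}+G_{ki}G_{ij}=0$ in $\mathcal A\otimes C_{[n]}$, for distinct $i,j,k$.

The element $G_{ij}$ is the generic element of degree $2$ with values in $C_i+C_j\subset C_{[n]}$. So $\mathcal A$ does not depend on the choices, and $\Gamma$ acts on it.

Draw each coefficient of $G_{ij}$ as an edge joining $i$ and $j$. A monomial then gives a multigraph on $[n]$. We call it a *forest monomial* if that multigraph is a forest.

The generators have a geometric meaning. Consider the Gauss map
$$\gamma_{ij}\colon E(L)\times L_i\times L_j\to S^2,\qquad(\ell,x,y)\mapsto\frac{\ell(x)-\ell(y)}{|\ell(x)-\ell(y)|}.$$
We will show that the pullback of the generator of $H^2(S^2)$ has the form (1). We call its coefficients the *Gauss classes*.

Let $E_0(L_i)$ be $E(L_i)$ modulo translations, and put $P=\prod_iE_0(L_i)$. Let $F$ be the homotopy fibre of $E(L)\to P$.

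**Theorem B.**

1. *$\mathcal A(L)$ is a free abelian group, spanned by forest monomials, with Poincaré polynomial*
$$\prod_{j=1}^{n-1}\bigl(1+mt+(m-j)t^2\bigr).$$
2. *For every fibration $Y\to P$ and every commutative coefficient ring, evaluating forest monomials on the Gauss classes gives an isomorphism of $H^*(Y)$-modules*
$$H^*(Y)\otimes\mathcal A(L)\xrightarrow{\ \cong\ }H^*(Y\times_PE(L)).$$
*In particular, $H^*(E(L))\cong H^*(P)\otimes\mathcal A(L)$ and $H^*(F;\mathbb Z)\cong\mathcal A(L)$ additively.*
3. *As an $H^*(P)$-algebra, $H^*(E(L))$ is presented by the Gauss classes, the relations (R2), and the multiplication tables of the rings $H^*(E(L_i\sqcup L_j))$. If all pieces are knots and $2$ is invertible, the map in (2) is a ring isomorphism.*
4. *There is a stable equivalence $\Sigma^\infty E(L)_+\simeq\bigvee_b\Sigma^{|b|}\Sigma^\infty P_+$, where $b$ runs over a homogeneous basis of $\mathcal A(L)$.*

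The tables in (3) are determined by the individual pieces; see (3) in §4. For three knots, the polynomial is $1+6t+12t^2+9t^3+2t^4$.

Two known rings occur as quotients. Setting all $x_{i,c}=0$ gives the cohomology of the configuration space $\operatorname{Conf}_n(\mathbb R^3)$. For the unlink, setting all $\omega_{ij}=0$ gives the cohomology of the pure motion group found in [JMM].

### Unparametrised links

Put $B=\prod_i\mathcal E^+(L_i)$. Each component $a$ of $L_i$ gives basis elements $1_a,\theta_a\in C_i$, of degrees $0$ and $1$. Let $\partial_a$ be the derivation of $C_{[n]}$ that sends $\theta_a$ to $1_a$ and kills the other such elements. Let $\iota_a$ be the derivation of $\mathcal A$ determined by $(\iota_a+\partial_a)G_{ij}=0$, with Koszul signs.

Let $e_a\in H^2(B;\mathbb R)$ be the Euler class of the tautological circle bundle of the component $a$, normalised as the transgression of $\theta_a$.

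**Theorem C.** *There is a $\Gamma$-equivariant isomorphism of graded vector spaces*
$$H^*(\mathcal E^+(L);\mathbb R)\cong H\Bigl(H^*(B;\mathbb R)\otimes\mathcal A(L),\ \sum_ae_a\iota_a\Bigr).$$
*Taking invariants gives $H^*(\mathcal E(L);\mathbb R)$. The class $e_a$ is zero unless $a$ is an unknot forming a piece by itself. So if no piece is an unknot, then*
$$H^*(\mathcal E(L);\mathbb R)\cong\bigl(H^*(B;\mathbb R)\otimes\mathcal A(L)\bigr)^\Gamma .$$

**Theorem D.** *Let $K$ be a non-split link and $L$ any link, possibly empty. Adding a distant copy of $K$ induces an isomorphism*
$$H_d(\mathcal E(L\sqcup K^{\sqcup r});\mathbb Z)\to H_d(\mathcal E(L\sqcup K^{\sqcup (r+1)});\mathbb Z)\qquad\text{for }r\ge 2d+2.$$

Section 7 applies these results to Kupers' question and to moduli spaces of reducible 3-manifolds.

The principal bundle $E(L)\to\mathcal E^+(L)$ is pulled back from $\prod E(L_i)\to B$. Hence $F$ is also the homotopy fibre of $\mathcal E^+(L)\to B$. Placing the pieces far apart gives a section up to homotopy, so
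$$\pi_k\mathcal E(L)\cong\pi_kF\oplus\bigoplus_i\pi_k\mathcal E(L_i)\qquad(k\ge2).$$
Theorem A describes $F$ recursively, but we do not compute its unstable homotopy groups.

## 2. Spheres enclosing one piece

Let $\ell$ be a link with $n\geq1$ pieces. By Alexander's theorem, a smooth sphere in $\mathbb R^3\smallsetminus\ell$ bounds a ball in $\mathbb R^3$. Each piece is non-split, so it lies either inside or outside this ball.

Let $\mathcal K(\ell)$ be the simplicial complex whose vertices are the spheres enclosing exactly one piece. These are actual spheres, not isotopy classes. The simplices are the finite sets of pairwise disjoint spheres.

**Lemma 2.1.** *The complex $\mathcal K(\ell)$ is contractible.*

*Proof.* If $n=1$, a large round sphere cones off any finite subcomplex. Let $n\geq2$, and argue by induction. Define $\mathcal S\supset\mathcal K(\ell)$ in the same way, using all spheres that enclose some but not all of the pieces.

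*Step 1: $\mathcal S$ is contractible.* This is the surgery argument of Hatcher [H2], used in similar forms in [Ku, BB].

Let $\Sigma_1,\dots,\Sigma_N$ be vertices, and choose a vertex $\Sigma_0$ transverse to all of them. We show that the subcomplex spanned by $\Sigma_1,\dots,\Sigma_N$ is null-homotopic in $\mathcal S$. We induct on the total number of circles in the intersections $\Sigma_j\cap\Sigma_0$. If there are none, $\Sigma_0$ is a cone point.

Otherwise, among the discs in $\Sigma_0$ bounded by these circles, choose one, $\Delta$, that is minimal under inclusion. Say $\partial\Delta\subset\Sigma_j$. By minimality, the interior of $\Delta$ misses $\Sigma_j$, and $\Delta$ misses every $\Sigma_k$ that is disjoint from $\Sigma_j$.

A thin regular neighbourhood of $\Sigma_j\cup\Delta$ misses $\ell$. It has three boundary spheres: a parallel copy of $\Sigma_j$ and two surgered spheres. Its complement in $S^3$ consists of three balls. The first contains some but not all of the pieces, so the same is true of one of the other two.

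Hence one surgered sphere $\Sigma'$ is a vertex of $\mathcal S$. It is disjoint from $\Sigma_j$ and from every $\Sigma_k$ disjoint from $\Sigma_j$. It meets $\Sigma_0$ transversely, in fewer circles than $\Sigma_j$ does. Replacing $\Sigma_j$ by $\Sigma'$ gives a simplicial map contiguous to the inclusion. This completes Step 1.

*Step 2: $\mathcal K(\ell)\to\mathcal S$ is an equivalence.* Let $\sigma$ be a simplex of $\mathcal S$ with no vertex in $\mathcal K(\ell)$. Let $\mathcal K_\sigma\subset\mathcal K(\ell)$ be spanned by the spheres disjoint from those of $\sigma$.

An innermost sphere of $\sigma$ bounds an open ball, diffeomorphic to $\mathbb R^3$. This ball contains a nonempty link $\ell'$ with fewer than $n$ pieces. The complex $\mathcal K_\sigma$ is the join of $\mathcal K(\ell')$ with the subcomplex of spheres lying outside the ball. By induction it is contractible.

We build $\mathcal S$ from $\mathcal K(\ell)$ by attaching the joins $\sigma*\mathcal K_\sigma$ along $\partial\sigma*\mathcal K_\sigma$, in order of increasing $\dim\sigma$. Both joins are contractible, so the homotopy type never changes. ∎

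## 3. Proof of Theorem A

From now on we also allow a piece to be a single point. Write $E=E(L)$. We may assume $n\ge2$.

For a smooth closed ball $\beta$, let $E(L_i;\beta)\subset E(L_i)$ consist of the embeddings into its interior. This inclusion is a weak equivalence. To see this, make $\beta$ round by an ambient isotopy and rescale compact families.

Let $E_S$ be the space of smooth maps $\ell\colon L\to\mathbb R^3$ such that $\ell|_{L/S}\in E(L/S)$ and $\ell|_{L_i}\in E(L_i)$ for $i\in S$. Thus
$$E\subset E_S\cong E(L/S)\times\prod_{i\in S}E_0(L_i).$$
We need one observation.

$(*)$ *If $\ell\in E_S$ and the pieces $\ell_i$, $i\in S$, lie in disjoint balls missing the other pieces, then $\ell\in E$.*

Indeed, isotope these pieces inside their balls to tiny standard copies, and carry them along a path in $E(L/S)$ to the standard position.

If $\ell_i$ is isolated, let $N_i(\ell)$ be the open round ball with centre $\ell(*_i)$ and radius $\frac12\operatorname{dist}(\ell_i,\ell\smallsetminus\ell_i)$. It contains $\ell_i$ and misses the other pieces. These balls are pairwise disjoint.

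**Lemma 3.1.** *The inclusion $O_S\to E_S$ is a weak equivalence.*

*Proof.* By $(*)$, $O_S$ is the subset of $E_S$ defined by the isolation inequalities. For $0<\lambda\le1$, let $s_\lambda$ scale each $\ell_i$, $i\in S$, by the factor $\lambda$ about $\ell(*_i)$. This deformation of $E_S$ carries any compact set into $O_S$ once $\lambda$ is small.

It also preserves $O_S$. Take two pieces, at least one indexed by $S$. Let $\mu$ be the largest diameter among those of the two that are indexed by $S$. Their distance exceeds $2\mu$ and drops by at most $2(1-\lambda)\mu$. So it stays above $2\lambda\mu$. ∎

We use the following theorem [Lu, Theorem A.3.1]. Let $U$ be a functor from a poset to the open subsets of a space $X$. If the subposet $\{\sigma:x\in U_\sigma\}$ is contractible for every $x\in X$, then $\operatorname{hocolim}U\to X$ is a weak equivalence.

*Proof of Theorem A.* A point piece is always isolated, so assume there are none.

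A *coloured ball* is a smooth closed ball together with a colour in $[n]$. Let $\mathcal P$ be the poset, under reverse inclusion, of nonempty finite sets $\sigma$ of coloured balls such that:

- balls of different colours are disjoint;
- of any two balls of the same colour, one lies in the interior of the other.

Let $\mathcal P_S$ consist of those $\sigma$ whose set of colours equals $S$. Let $\mathcal P_{\supseteq S}$ consist of those whose set of colours contains $S$. For $\sigma\in\mathcal P_S$, define open sets $V_\sigma\subset U_\sigma\subset U'_\sigma$ as follows.

- $U_\sigma\subset E$: each ball of colour $i$ contains $\ell_i$ in its interior and misses the other pieces.
- $V_\sigma\subset U_\sigma\cap O_S$: in addition, each ball of colour $i$ lies in $N_i(\ell)$.
- $U'_\sigma\subset E_S$: each ball of colour $i$ contains $\ell(*_i)$ in its interior and misses the pieces not indexed by $S$.

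The quoted theorem gives four weak equivalences:
$$\operatorname*{hocolim}_{\mathcal P}U\simeq E,\quad\operatorname*{hocolim}_{\mathcal P}V\simeq\bigcup_iO_i,\quad\operatorname*{hocolim}_{\mathcal P_S}V\simeq O_S,\quad\operatorname*{hocolim}_{\mathcal P_S}U'\simeq E_S. \tag{2}$$
For the first, the relevant subposet is the face poset of $\mathcal K(\ell)$, so Lemma 2.1 applies.

For the other three, take finitely many $\sigma$ in the relevant subposet. There is a $\tau$ in that subposet such that every $\sigma\cup\tau$ also lies in it. For $V$, use round balls almost filling the $N_i(\ell)$. For $U'$, use tiny balls about the points $\ell(*_i)$. The zigzag $\sigma\subset\sigma\cup\tau\supset\tau$ is then a null-homotopy.

Now let $\sigma\in\mathcal P_S$, and let $\beta_i$ be its innermost ball of colour $i$. Let $W\subset E(\bigsqcup_{j\notin S}L_j)$ consist of the embeddings missing all the balls. By $(*)$,
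$$U_\sigma=W\times\prod_{i\in S}E(L_i;\beta_i),\qquad U'_\sigma=W\times\prod_{i\in S}\bigl(\operatorname{int}\beta_i\times E_0(L_i)\bigr).$$
So $U_\sigma\to U'_\sigma$ is a weak equivalence. By (2), Lemma 3.1 and two-out-of-three, the map $\operatorname{hocolim}_{\mathcal P_S}V\to\operatorname{hocolim}_{\mathcal P_S}U$ is a weak equivalence.

The inclusion $\mathcal P_S\to\mathcal P_{\supseteq S}$ has a left adjoint, which discards the balls of other colours. It is therefore homotopy final, and the same conclusion holds over $\mathcal P_{\supseteq S}$.

A homotopy colimit over $\mathcal P$ is the union of the homotopy colimits over the $\mathcal P_{\supseteq\{i\}}$. Their intersections are the homotopy colimits over the $\mathcal P_{\supseteq S}$. By the gluing lemma, $\operatorname{hocolim}_{\mathcal P}V\to\operatorname{hocolim}_{\mathcal P}U$ is a weak equivalence. By (2), so is $\bigcup O_i\to E$.

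Finally, $E$ is a fibre bundle over both $\mathcal E^+(L)$ and $\mathcal E(L)$, and $\bigcup O_i$ is the preimage of the corresponding subspace. So the result descends to both. ∎

## 4. Proof of Theorem B

### The ring $\mathcal A$

For $c\in\mathcal B_j$, say that the edge $x_{i,c}$ is *marked at $j$*. The edges $\omega_{ij}$ are unmarked.

**Lemma 4.1.** *Let $\xi$ and $\eta$ be coefficients of $G_{iv}$ and $G_{vk}$, with $i,v,k$ distinct. Suppose that either*

(a) *neither is marked at $v$, or*

(b) *$\xi$ is marked at $v$ and $\eta$ is marked at $k$.*

*Then (R2) expresses $\xi\eta$ as a combination of products with edges $\{iv,ik\}$ or $\{vk,ik\}$.*

*Proof.* Since $\bar C_v$ is an ideal, in both cases $\pm\xi\eta$ is by itself a coefficient of $G_{iv}G_{vk}$. Take that coefficient of (R2). ∎

Consider a monomial containing a cycle of length at least three. If case (a) occurs at no vertex of the cycle, then counting shows that each edge of the cycle is marked and each vertex receives exactly one mark. In that event case (b) occurs. So the cycle can always be shortened.

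Thus, modulo (R2), every non-forest monomial is a combination of monomials of the same length that contain a double edge. These vanish by (R1).

In a monomial multiple of a coefficient of (R2), either all terms are forests or none is. Therefore:

$(**)$ *Additively, $\mathcal A$ is the free abelian group on forest monomials, modulo the multiples of (R2) that consist of forests.*

All terms of such a relation have the same set $J$ of marked vertices. So $\mathcal A(L)=\bigoplus_{J\subseteq[n]}\mathcal A_J$, and
$$\mathcal A(L/S)=\bigoplus_{J\cap S=\varnothing}\mathcal A_J .$$
A forest has at most $n-1$ edges, so $\mathcal A_{[n]}=0$.

### The Gauss classes

On $O_S$, letting $\lambda\to0$ in the proof of Lemma 3.1 deforms the Gauss maps of $L$ to those of $L/S$. So on $O_i$, every Künneth component of $\gamma_{ij}^*[S^2]$ that involves $\bar C_i$ vanishes.

Suppose $n=2$. The equivalence $O_{\{1,2\}}\to E_{\{1,2\}}$ factors through $O_1$, so $H^*(O_1)\to H^*(O_{\{1,2\}})$ is onto. By Theorem A and Mayer–Vietoris, we get an injection of rings
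$$H^*(E(L_1\sqcup L_2))\hookrightarrow H^*\bigl(E_0(L_1)\times E(*\sqcup L_2)\bigr)\times H^*\bigl(E(L_1\sqcup *)\times E_0(L_2)\bigr). \tag{3}$$
Hence the $\bar C_1\otimes\bar C_2$ component of $\gamma_{12}^*[S^2]$ is zero.

For any $n$, the map $\gamma_{ij}$ is pulled back from $E(L_i\sqcup L_j)$, so its class has the form (1). The relations (R2) hold because they are pulled back from the Arnold relation in $H^*(\operatorname{Conf}_3(\mathbb R^3))$. By $(**)$, the map in Theorem B(2) is well defined.

### Parts (1) and (2)

Put $y_i=m_it+(m_i-1)t^2$ if $L_i$ is a link with $m_i$ components, and $y_i=0$ if it is a point. Allowing point pieces, we prove (2) and show that $\mathcal A$ is free with Poincaré polynomial
$$p=\prod_{j=1}^{n-1}\Bigl(1+jt^2+\sum_iy_i\Bigr).$$
When there are no point pieces, this is the polynomial in (1).

We induct on $n$, and for fixed $n$ on the number of pieces that are not points. The case $n=1$ is trivial.

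*Case 1: some piece, say $L_n$, is a point.* Put $L'=L\smallsetminus L_n$. The map $E(L)\to E(L')$ is a bundle with fibre $\mathbb R^3\smallsetminus L'$.

Let $Z$ be the free abelian group on $1$ and the coefficients of the $G_{ni}$, $i<n$. By Alexander duality these classes restrict to a basis of the cohomology of the fibre. By Leray–Hirsch and induction, the composite
$$H^*(Y)\otimes\mathcal A(L')\otimes Z\to H^*(Y)\otimes\mathcal A(L)\to H^*(Y\times_PE)$$
is an isomorphism.

No edge is marked at $n$. So Lemma 4.1(a) lowers the valence of $n$ in any forest until it is at most one. Hence $\mathcal A(L')\otimes Z\to\mathcal A(L)$ is onto, and both arrows above are isomorphisms.

Taking $Y$ contractible and integer coefficients gives $\mathcal A(L)\cong\mathcal A(L')\otimes Z$. The Poincaré polynomial of $Z$ is $1+(n-1)t^2+\sum y_i$, as required.

*Case 2: no piece is a point.* Pull back the cover $\{O_i\}$ along $Y\to P$. By Theorem A, its Mayer–Vietoris spectral sequence converges to $H^*(Y\times_PE)$. For $S\ne\varnothing$, Lemma 3.1 and induction give
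$$H^*(Y\times_PO_S)\cong H^*(Y)\otimes\mathcal A(L/S).$$
Here the inductive hypothesis is applied to the fibration $Y\to\prod_{i\notin S}E_0(L_i)$.

Restriction to $O_S$ kills the Gauss classes marked in $S$ and preserves the others. So the restriction maps are the projections between sums of the $\mathcal A_J$. Thus
$$E_1=\bigoplus_{J\subsetneq[n]}H^*(Y)\otimes\mathcal A_J\otimes(\text{cochains on the simplex with vertex set }[n]\smallsetminus J).$$
The $E_2$-page is concentrated in column zero, where it equals $H^*(Y)\otimes\bigoplus_{J\subsetneq[n]}\mathcal A_J$. Since $\mathcal A_{[n]}=0$, this proves (2).

Each nonzero $\mathcal A_J$ is a summand of some $\mathcal A(L/\{i\})$, so it is free. The alternating sum over all $S\subseteq[n]$ of the Poincaré polynomials of $\mathcal A(L/S)$ is zero, again because $\mathcal A_{[n]}=0$. The polynomial $p$ satisfies the same identity, since it has degree $n-1$ in $y_1,\dots,y_n$. The terms with $S\neq\varnothing$ agree by induction. So the terms with $S=\varnothing$ agree too.

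### Part (3)

By (2), a product of two coefficients of $G_{ij}$ is a combination of $1$ and these coefficients, with scalars in $H^*(E_0(L_i)\times E_0(L_j))$. These identities are the multiplication tables.

Let $\mathcal A'$ be the algebra with the stated presentation. In it, a monomial with a double edge is a combination of shorter monomials. By Lemma 4.1 and induction on length, forest monomials span $\mathcal A'$ over $H^*(P)$.

So $(**)$ gives a surjection $H^*(P)\otimes\mathcal A\to\mathcal A'$. Its composite with $\mathcal A'\to H^*(E)$ is an isomorphism, so $\mathcal A'\cong H^*(E)$.

If the pieces are knots, write $G_{ij}=\omega_{ij}+\alpha_{ij}\theta_j-\alpha_{ji}\theta_i$. This class is pulled back from $S^2$, so $G_{ij}^2=0$. That gives
$$\omega_{ij}^2=2\omega_{ij}\alpha_{ij}=2\omega_{ij}\alpha_{ji}=2\alpha_{ij}\alpha_{ji}=0.$$
Also $2\alpha_{ij}^2=0$. After inverting $2$, the tables are exactly (R1).

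### Part (4)

The map $\gamma_{ij}$ defines a stable cohomotopy class, and $(L_i\times L_j)_+$ is stably a wedge of spheres. So each Gauss class lifts to stable cohomotopy, and hence so does the image of each basis element $b$.

Combining these lifts with the map $E\to P$ gives a map
$$\Sigma^\infty E_+\to\bigvee_b\Sigma^{|b|}\Sigma^\infty P_+ .$$
By (2) it is a cohomology isomorphism with all coefficients. Both spectra are connective, so it is an equivalence. ∎

## 5. The Euler classes

For the unknot $U$, Hatcher's theorem [H1] gives $\mathcal E^+(U)\simeq S^2$. The tautological bundle is the unit tangent bundle, so $H^*(\mathcal E^+(U);\mathbb R)=\mathbb R[e]/(e^2)$.

**Proposition 5.1.** *If $K$ is non-split and is not the unknot, then $e_a=0$ in $H^2(\mathcal E^+(K);\mathbb R)$ for each component $a$.*

*Proof.* The exterior $M$ of $K$ in $S^3$ is irreducible and has incompressible boundary. The exteriors form a bundle over $\mathcal E^+(K)$, and the point $\infty$ is a section.

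If $M=T^2\times[0,1]$, each boundary torus bundle is fibre homotopy equivalent to this bundle. It therefore has a section, and $e_a=0$. Assume from now on that $M$ is not of this form.

We use the JSJ decomposition of $M$ (see [AFW]). It is unique up to isotopy, and each of its pieces is hyperbolic or Seifert fibred. The fibre slopes of adjacent Seifert pieces differ. Seifert pieces have planar base orbifolds, because $S^3$ contains no Klein bottle and no non-separating torus.

Put $G=\pi_1\mathcal E^+(K)$. We may pass to subgroups of finite index, since real cohomology injects into that of a finite cover.

We may thus assume that $G$ preserves each JSJ piece $N$ and each torus $T\subset\partial N$, and acts trivially on their first homology. Indeed, the two sides of $T$ in $S^3$ split $H_1(T)$ canonically as a sum of two infinite cyclic groups, and $H_1(\partial N)\to H_1(N)$ is onto.

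The total space of the bundle of exteriors has fundamental group $\pi_1M\rtimes G$. This group acts on the JSJ tree, with leaves added for the boundary tori. For $Y=T$, $N$ or $M$, the corresponding stabiliser $G_Y$ is an extension of $G$ by $\pi_1Y$. Pushing out along $\pi_1Y\to H_1(Y;\mathbb R)$ gives a class
$$e(Y)\in H^2(G;\mathbb R)\otimes H_1(Y;\mathbb R).$$
These classes are natural for $T\subset N\subset M$, and $e(M)=0$. A functional on $H_1(T;\mathbb R)$ kills $e(T)$ exactly when it extends to a homomorphism $G_T\to\mathbb R$.

For a boundary torus of $M$, the group $G_T$ is the fundamental group of the torus bundle. If $e(T)=0$, the longitudinal class extends over that bundle, so its transgression $e_a$ vanishes. It therefore suffices to prove that $e(T)=0$ for every $T$.

The group $G_T$ acts on $\pi_1N$ by conjugation and fixes $\pi_1T$ pointwise.

Suppose $N$ is hyperbolic. Mostow–Prasad rigidity maps $G_T$ to the centraliser of a rank two parabolic group in $\operatorname{Isom}(\mathbb H^3)$. This centraliser is $\mathbb R^2=H_1(T;\mathbb R)$, so $e(T)=0$.

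Suppose $N$ is Seifert fibred, with fibre class $f$. Then
$$\pi_1N/\langle f\rangle=\langle g_1\rangle*\dots*\langle g_k\rangle,\qquad k\ge2.$$
The $g_i$ correspond to the cone points and the other boundary circles, and $T$ corresponds to $g_1\cdots g_k$. After passing to finite index, $G_T$ preserves the conjugacy class of each $g_i$.

So $G_T$ acts on the quotient $\langle g_1\rangle*\langle g_2\rangle$. By normal forms in free products, an automorphism of this group that sends both generators to conjugates is inner. Ours fix $g_1g_2$, so they are conjugations by powers of $g_1g_2$.

The exponent is a homomorphism $G_T\to\mathbb Z$ whose restriction to $\pi_1T$ has kernel $\langle f\rangle$. Hence $e(T)=c\otimes f$ for some $c$. Since $f\neq0$ in $H_1(N;\mathbb R)$, the class $c$ is the same for all tori in $\partial N$.

If $N=M$, then $c=0$ because $e(M)=0$. Otherwise $N$ meets another JSJ piece along a torus $T'$. That piece is hyperbolic or has a different fibre slope. In either case $e(T')=0$, so again $c=0$. ∎

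## 6. Proof of Theorem C

Coefficients are now real, and $\Omega$ denotes Sullivan's algebra of polynomial forms. We construct a cochain model for $\mathcal E^+(L)$ over $B$. To do so we must lift the relations (R2) coherently to forms, and Theorem A removes the obstructions.

### 6.1. Higher Arnold relations

Let $\mathfrak t_I$ be the graded Lie algebra with generators $t_{ij}=-t_{ji}$ of degree $1$, for distinct $i,j\in I$. The relations are $[t_{ij},t_{kl}]=0$ and $[t_{ij},t_{ik}+t_{jk}]=0$, for distinct indices. We use two known facts.

- **(F1)** For $v\in I$, we have $\mathfrak t_I=\mathfrak f\rtimes\mathfrak t_{I\smallsetminus v}$, where $\mathfrak f$ is free on the $t_{iv}$ [CG].
- **(F2)** The diagram $I\mapsto\Omega(\operatorname{Conf}_I(\mathbb R^3))$, on finite sets and injections, is quasi-isomorphic to its cohomology as a diagram of commutative dg algebras. This follows from formality of the little discs operad with its nullary operation [LV].

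By (F1), a nonzero bracket involving exactly the indices in $I$ has length at least $|I|-1$. For $|I|\geq 2$, let $Q_I$ be the dual of the span of those of length exactly $|I|-1$, placed in degree $|I|$.

Brackets with disjoint index sets commute. So the Chevalley–Eilenberg differential satisfies
$$dQ_I\subset\sum Q_{I'}Q_{I''},\qquad I'\cup I''=I,\quad|I'\cap I''|=1. \tag{4}$$
The space $Q_{\{i,j\}}$ is spanned by a cocycle $g_{ij}$. The space $Q_{\{i,j,k\}}$ is spanned by an element with differential $g_{ij}g_{jk}+g_{jk}g_{ki}+g_{ki}g_{ij}$.

Let $\mathcal N_I$ be the free graded-commutative algebra on $\bigoplus_{J\subseteq I}Q_J$, with this differential. It maps to $H^*(\operatorname{Conf}_I(\mathbb R^3))$ by sending $g_{ij}$ to the usual generator and the other $Q_J$ to zero.

We index diagrams by the category whose objects are the subsets of $[n]$, and whose morphisms $I\to I'$ are the $\gamma\in\Gamma$ with $\gamma I\subseteq I'$. Representations of finite groups are projective over $\mathbb R$. So $\mathcal N$ is cofibrant in the projective model structure on diagrams of commutative dg algebras. Likewise, the inclusion of the part generated by the $Q_J$ with $|J|\le k$ is a cofibration.

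### 6.2. Realising the relations by forms

Put $X_I=\mathcal E^+(\bigsqcup_{i\in I}L_i)$ and $X=X_{[n]}$. On each tautological circle bundle over $X_{\{i\}}$, choose a 1-form $\theta_a$ with fibre integral one, such that $d\theta_a=e_a$ is a form on the base.

By Proposition 5.1, we may take $e_a=0$ unless the piece is an unknot. By averaging, we may make these choices $\Gamma$-equivariant.

The dg algebra
$$R_I=\Bigl(\Omega(X_I)\otimes C_I,\ d+\sum_a e_a\partial_a\Bigr)$$
then maps quasi-isomorphically to the forms on the space of links with a chosen point on each piece.

Put $D_I=\sum_{i\in I}C_{I\smallsetminus i}\subset C_I$. This subspace is preserved by each $\partial_a$. For $I',I''$ as in (4), we have
$$D_{I'}D_{I''}\subset D_I. \tag{5}$$
Indeed, suppose the first factor omits $i$ and the second omits $j$. If one of $i,j$ is not the common index of $I'$ and $I''$, the product omits it. Otherwise the product omits the common index.

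**Proposition 6.1.** *There is a map of diagrams of dg algebras $\phi\colon\mathcal N\to R$ such that $\phi(g_{ij})$ represents the class of the Gauss map, and*
$$\phi(Q_I)\subset\Omega(X_I)\otimes D_I\qquad\text{for all }I.$$

*Proof.* For $S\subseteq T\subseteq I$, let $W_{S,T}$ be the space of links $\ell\in O_T\subset X_I$ together with points $(z_i)_{i\in I}$. We require $z_i$ to lie in the convex hull of $\ell_i$ if $i\in S$, and on $\ell_i$ otherwise.

The pieces indexed by $S$ are isolated, so the points $z_i$ are distinct. Thus $W_{S,T}$ maps to $\operatorname{Conf}_I(\mathbb R^3)$. Contracting the convex hulls to the centres of mass shows that the natural map
$$R_{S,T}:=\Omega(O_T)\otimes C_{I\smallsetminus S}\longrightarrow\Omega(W_{S,T})$$
is a quasi-isomorphism. Both sides are functorial for decreasing $S$ and increasing $T$.

Let $\hat R_I=\operatorname{holim}_{S,T}R_{S,T}$. We form homotopy limits using polynomial forms on simplices, so that they are commutative dg algebras with termwise products. We obtain a zigzag of diagrams in $I$:
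$$\mathcal N_I\to H^*(\operatorname{Conf}_I)\simeq\Omega(\operatorname{Conf}_I)\to\operatorname*{holim}_{S,T}\Omega(W_{S,T})\xleftarrow{\ \simeq\ }\hat R_I .$$
Since $\mathcal N$ is cofibrant, this zigzag is represented by a map $\phi\colon\mathcal N\to\hat R$.

Let $\hat R'_I\subset\hat R_I$ be the homotopy limit of the subcomplexes $\Omega(O_T)\otimes(C_{I\smallsetminus S}\cap D_I)$. The quotient diagram vanishes for $S\neq\varnothing$. So $\hat R_I/\hat R'_I$ is the total homotopy fibre of the cube
$$T\mapsto\Omega(O_T)\otimes(C_I/D_I).$$
By Theorem A, the total fibre of $T\mapsto\Omega(O_T)$ is acyclic. Filtering by the degree in $C_I/D_I$ shows that $\hat R_I/\hat R'_I$ is acyclic too.

Suppose that $\phi(Q_J)\subset\hat R'_J$ whenever $|J|<k$. Let $x\in Q_I$ with $|I|=k$. By (4) and (5), we have $d\phi(x)\in\hat R'_I$. By acyclicity there is an element $y(x)$ with $\phi(x)-dy(x)\in\hat R'_I$. Choose $y$ linearly and equivariantly.

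The formula $x\mapsto\phi(x)-d(ty(x))$ defines a homotopy on the part of $\mathcal N$ generated by the $Q_J$ with $|J|\le k$. It is constant on the earlier generators. Extend it over $\mathcal N$ by the homotopy extension property.

By induction on $k$, we obtain $\phi(Q_I)\subset\hat R'_I$ for all $I$. Finally, project from $\hat R_I$ to $R_{\varnothing,\varnothing}=R_I$. ∎

### 6.3. A resolution of $\mathcal A$

The next construction is modelled on Haefliger's algebra for spaces of sections [Hae].

Let $\mathcal H$ be the free graded-commutative algebra on $\bigoplus_IQ_I\otimes D_I^\vee$. Its generators are the coefficients of generic elements $u(x)\in\mathcal H\otimes D_I$ of degree $|I|$, for $x\in Q_I$. They have positive degree.

Extend $u$ multiplicatively. By (4) and (5), the equations
$$\delta u(x)=u(dx),\qquad(\iota_a+\partial_a)u(x)=0$$
define derivations $\delta$ and $\iota_a$ of $\mathcal H$. Applying them to $u(x)$ shows that they anticommute and square to zero.

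Regard a generator in $Q_I\otimes D_I^\vee$ as a hyperedge with vertex set $I$. Let $\mathcal T\subset\mathcal H$ be spanned by the monomials whose vertex–hyperedge incidence graph is a forest. It is finite-dimensional and is preserved by $\delta$ and the $\iota_a$.

Define $\mathcal T\to\mathcal A\otimes\mathbb R$ by sending $u(g_{ij})$ to $G_{ij}$, and killing all hyperedges with at least three vertices. This map commutes with the $\iota_a$.

**Lemma 6.2.** *The map $(\mathcal T,\delta)\to\mathcal A\otimes\mathbb R$ is a quasi-isomorphism.*

*Proof.* Grade monomials by their *excess* $\sum(|I|-2)$, summed over hyperedges. The differential lowers the excess by one. By $(**)$, the homology in excess zero is $\mathcal A\otimes\mathbb R$. We prove that there is no other homology by induction on $n$, allowing point pieces.

We have $D_I=\bigoplus_{J\subsetneq I}\bigotimes_{j\in J}\bar C_j$. Say that a generator dual to the summand $J$ is marked at the vertices of $J$. The differential preserves the set of marked vertices of a monomial.

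In $\mathcal T$ we have $\sum(|I|-1)\le n-1$, so some vertex is unmarked. The summand of $\mathcal T(L)$ in which $i$ is unmarked is $\mathcal T(L/\{i\})$. We may therefore assume that $L_n$ is a point. Then $D_I=C_{I\smallsetminus n}$ whenever $n\in I$.

For a monomial, let $J\subseteq[n-1]$ be the set of vertices that share a hyperedge with $n$. Filter by $|J|$. Splitting a hyperedge that contains $n$ preserves $J$ if the two parts meet at $n$, and makes $J$ smaller otherwise.

By (F1), the associated graded complex is a sum over $J$ of complexes
$$\mathcal T(L\smallsetminus L_n)_{(J)}\otimes\operatorname{CE}^*(\mathfrak f)_J\otimes C_J^\vee .$$
The first factor is the summand in which the vertices of $J$ lie in different components. The second is the part of the Chevalley–Eilenberg complex of $\mathfrak f$ that is multilinear in the $t_{jn}$, $j\in J$.

Since $\mathfrak f$ is free, the second factor is acyclic for $|J|\geq2$. For $|J|\le1$ it has excess zero. By induction, the homology of the first factor has excess zero. ∎

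### 6.4. Conclusion

Give $\Omega(B)\otimes\mathcal H$ the differential $d+\delta+\sum e_a\iota_a$. Define a map of $\Omega(B)$-algebras
$$\psi\colon\Omega(B)\otimes\mathcal H\to\Omega(X),\qquad(\psi\otimes1)\,u(x)=\phi(x).$$
This is possible by Proposition 6.1. The equation $(d+\sum e_a\partial_a)\phi(x)=\phi(dx)$ says that $\psi$ is a chain map. We obtain $\Gamma$-equivariant maps of dg $\Omega(B)$-modules
$$\Bigl(\Omega(B)\otimes\mathcal A,\ d+\sum e_a\iota_a\Bigr)\longleftarrow\Omega(B)\otimes\mathcal T\xrightarrow{\ \psi\ }\Omega(X).$$
The left map is a quasi-isomorphism, by Lemma 6.2 and the filtration by form degree.

For the right map, replace $X\to B$ by a fibration. The algebra $\Omega(B)\otimes\mathcal H$ is a relative Sullivan algebra, so $\psi$ lifts to the replacement.

On the fibre $F$, the coefficients of $\phi(g_{ij})$ represent the Gauss classes. So the induced map $H(\mathcal T)=\mathcal A\otimes\mathbb R\to H^*(F)$ is the isomorphism of Theorem B(2). Induction over the skeleta of $B$ shows that the right map is a quasi-isomorphism.

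It remains to replace $\Omega(B)$ by $H^*(B)$, equivariantly and as a module over the polynomial ring on the $e_a$. Write $B=B'\times\mathcal E^+(U)^r$, where $r$ is the number of unknot pieces.

On $B'$ the forms $e_a$ are zero, and we choose representing cocycles equivariantly. For each unknot factor, use the quasi-isomorphisms
$$\Omega(\mathcal E^+(U))\longleftarrow\bigl(\mathbb R[e]\otimes\Lambda(w),\ dw=e^2\bigr)\longrightarrow\mathbb R[e]/(e^2).$$
Averaging makes them equivariant for reversal of orientation.

These maps, together with the Künneth map, remain quasi-isomorphisms after taking the twisted tensor product with $\mathcal A$. This follows by filtering by the degree in $\mathcal A$. Theorem C is proved. ∎

## 7. Applications and stability

### Ring spaces

Let $U_n$ be the $n$-component unlink. Theorem C gives
$$H^*(\mathcal E^+(U_n);\mathbb R)\cong H\bigl(\mathbb R[e_1,\dots,e_n]/(e_1^2,\dots,e_n^2)\otimes\mathcal A(U_n),\ d\bigr),$$
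where
$$d\omega_{ij}=e_j\alpha_{ij}-e_i\alpha_{ji},\qquad d\alpha_{ij}=de_i=0.$$
Here $\Gamma=(\mathbb Z/2)\wr S_n$. Reversing the $j$-th circle negates $e_j$ and all the $\alpha_{ij}$.

For $n=2$, the Betti numbers of $\mathcal E^+(U_2)$ are $1,2,2,3,1,0,1$. The invariant classes are $1$ and $e_2\alpha_{12}+e_1\alpha_{21}$. So $\mathcal E(U_2)$ has the real cohomology of $S^3$, whereas its fundamental group is rationally acyclic [Wi].

The differential preserves the connected components of a forest. Let $V_k$ be the cohomology of the finite complex of invariants spanned by trees on $k$ vertices. Then $V_1=\mathbb R$ in degree zero, and $V_k$ lies in degrees at least $k-1$.

Decomposing forests into trees gives, as graded vector spaces,
$$H^*(\mathcal E(U_n);\mathbb R)\cong\operatorname{Sym}\Bigl(\bigoplus_{k\ge2}V_k\Bigr)_{\text{weight}\le n}.$$
Here $V_k$ has weight $k$, and $\operatorname{Sym}$ is the free graded-commutative algebra. The stable cohomology is therefore $\operatorname{Sym}(\bigoplus_{k\geq2}V_k)$. With real coefficients, this answers Kupers' question in terms of explicit finite complexes.

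### Reducible 3-manifolds

Let $M_i$ be the exterior of $L_i$ in $S^3$. The group $\operatorname{Diff}_\partial(D^3)$ is contractible [H1]. So a component of the space of framed embeddings of $L$ is a model for $B\operatorname{Diff}_\partial(D^3\#M_1\#\cdots\#M_n)$.

Apply Theorem B(2) with $Y$ the product of the framed embedding spaces of the pieces, taken modulo translations. This gives an isomorphism of modules
$$H^*\bigl(B\operatorname{Diff}_\partial(D^3\#M_1\#\cdots\#M_n);\mathbb Z\bigr)\cong H^*\Bigl(\prod_iB\operatorname{Diff}_\partial(D^3\#M_i);\mathbb Z\Bigr)\otimes\mathcal A(L),$$
for any number of prime factors.

### Proof of Theorem D

By increasing $r$, we may assume that no piece of $L$ is isotopic to $K$. Let $Y_r$ be the cover of $\mathcal E(L\sqcup K^{\sqcup r})$ in which all pieces are labelled. Its deck group is $S_r\times\Pi$, where $\Pi$ permutes isotopic pieces of $L$.

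Forgetting copies of $K$ and adding distant copies make $r\mapsto H_q(Y_r)$ a functor on finite sets and partial injections. By [CEF, §4.1], such a functor has the form
$$\bigoplus_k\operatorname{Ind}_{S_k\times S_{r-k}}^{S_r}W_k,$$
with $S_{r-k}$ acting trivially on $W_k$. Moreover, each $W_k$ depends exactly on the functor. We claim that $W_k=0$ for $k>2q$.

The Serre spectral sequence of $Y_r\to\mathcal E(K)^r\times\prod\mathcal E(L_i)$ is a spectral sequence of such functors. By Theorem B, the homology of the fibre in degree $s$ is dual to $\mathcal A^s$.

This local system splits according to the set $J$ of copies of $K$ that are met by an edge, and $|J|\le2s$. The summand for $J$ is constant along the other factors $\mathcal E(K)$. Those factors are connected, so homology in degree $p$ is generated by subproducts involving at most $p$ of them.

Thus $E^2_{p,s}$ is generated by classes involving at most $p+2s$ copies of $K$. Exactness gives the claim.

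By Shapiro's lemma,
$$H_p(S_r\times\Pi;H_q(Y_r))=\bigoplus_{k\le2q}H_p(S_k\times\Pi\times S_{r-k};W_k).$$
Nakaoka [Na] proved that $H_p(S_N)\to H_p(S_{N+1})$ is an isomorphism for $N\geq2p$. By the Künneth formula, stabilisation is an isomorphism on the displayed groups when $r\ge2(p+q)$. Comparing the spectral sequences of the coverings gives an isomorphism on $H_d$ for $r\geq 2d+2$. ∎
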